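# When Do Moonshots Pay?

Claude

*Autonomous unpublished manuscript*

**Abstract.** When should a funder sponsor a discovery far beyond the frontier? In the model of Carnehl and Schneider (2025), such moonshots are known to be optimal for a patient designer on some interval of research costs. I find the entire region in which they are optimal. There is a single cost cutoff $\bar\eta\in(6,7)$, and a moonshot is optimal if and only if the cost parameter lies in $(0,\bar\eta)$ and the discount factor exceeds a threshold. No positive lower bound on the cost is needed. Research cycles of a single step determine the region, yet optimal cycles can be arbitrarily long: for a very patient designer, the optimal distance grows like $1/(\eta\log(1/\eta))$ as the cost $\eta$ vanishes. I also treat designers who internalize researchers' costs.

## 1 Introduction

In 1961, John F. Kennedy asked Congress to pay for a landing on the Moon. Funders have since borrowed that goal as a name for projects that aim well past current knowledge. The case for such projects rests on what they make possible later. A funder therefore needs to know when those later gains justify a leap, and how far the leap should go.

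Carnehl and Schneider (2025, henceforth CS) provide a model in which to ask. Answers lie on a Brownian path. Short-lived researchers pick questions and search for the answers, at a cost scaled by a parameter $\eta$. Left alone, they move the frontier in short, equal steps until one of them fails. A designer with discount factor $\delta$ chooses the first discovery. The distance with the highest immediate value is $3q$, where $q$ measures society's tolerance for error. Any longer distance is a *moonshot*.

The main dynamic result of CS, their Proposition 6, states that there are $0<\underline\eta<\overline\eta<\infty$ such that, for costs between the two, a moonshot is optimal exactly when $\delta$ exceeds a critical value. It also rules moonshots out at $\eta=0$ and as $\eta\to\infty$. The argument for intermediate costs compares the distances $6q$ and $3q$ numerically at $\eta=1/4$ and then uses continuity. It does not locate the two bounds or decide what happens at other positive costs. The obstacle is that a long moonshot sets off many rounds of research, none of which has a closed form.

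My first contribution removes this obstacle. If any moonshot beats the myopic choice, so does one of length at most $6q$, whose gap a single researcher closes.

My second contribution, and the main result, describes the moonshot region for all parameters. A moonshot is optimal if and only if $0<\eta<\bar\eta$ and $\delta>\delta^*(\eta)$, where $\bar\eta\in(6,7)$. Every small positive cost thus supports moonshots. The patience this takes is given by $1-\delta^*(\eta)\sim 2.27\sqrt\eta$, with an exact constant below.

My third contribution concerns length. CS argue informally against very distant discoveries, which they call marsshots. I show that no bound on the optimal distance holds uniformly in the parameters, and I find the rate and the constant with which it diverges.

Finally, I let the designer care about later researchers' costs, a case that CS examine only numerically. If a failed attempt is charged once, the range $(0,\bar\eta)$ is unchanged for every welfare weight $\alpha<1$. If every repetition is charged, the upper cutoff can disappear.

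**Related Literature.** The model, the notion of a moonshot, and the static structure of researchers' choices are due to CS. So is the insight that a moonshot lowers later researchers' risk of failure. I rederive the static facts I use, because I need them with explicit constants. CS build on the Brownian model of search of Callander (2011); see also Garfagnini and Strulovici (2016).

The closest later work is Gans (2026). He shows in a simplified, costless, two-period version that a first-best planner never expands and then deepens knowledge, so that the case for moonshots is second best. My results show that any sufficiently small positive cost restores that case for a patient designer. Gans (2025) uses the framework to study artificial intelligence. The proof of Proposition 1 is a standard verification argument from dynamic programming; the work lies in finding the bounding function.

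## 2 A Model of Knowledge and Moonshots

The model is that of CS. Benefits and variances are homogeneous of degree one in lengths and $q$, so I set $q=1$.

### 2.1 Knowledge and Research

**Knowledge.** Questions are points on the real line. The finitely many questions with known answers cut the line into *areas*. By Proposition 1 of CS and its proof, the value of knowledge is a constant plus the sum, over bounded areas of length $X$, of
$$v(X)=X-\frac{X^2}{6}+w(X),\qquad w(X)=\mathbf 1_{X>4}\,\frac{\sqrt X\,(X-4)^{3/2}}{6}.$$
The function $v$ peaks at $v(3)=3/2$. Call $\ell(X)=3/2-v(X)$ the *shortfall* of an area.

**Researchers.** A researcher can *expand* knowledge by a distance $d$, with benefit $V=v(d)$ and variance $\sigma^2=d$. She can instead *deepen* an area of length $X$ at a distance $d\le X/2$ from its nearer end, with
$$V=v(d)+v(X-d)-v(X),\qquad \sigma^2=\frac{d(X-d)}{X}.$$
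She also picks a success probability $\rho$ and pays $k=\eta\, c(\rho)\,\sigma^2$, where $c(\rho)=(\operatorname{erf}^{-1}\rho)^2$ and $\eta>0$. She maximizes $\rho V-k$.

One researcher arrives in each period $t\geq1$. Ties are broken by an arbitrary fixed ordering of the pairs $(d,X)$, and then by location. After a failure, all later researchers repeat the failed attempt, so knowledge stops growing.

**The ladder.** A researcher who expands knowledge chooses some $d_\infty\in(2,3)$. Denote her benefit, success probability, and cost by $V_\infty,\rho_\infty,k_\infty$. There is a cutoff $\widehat X\in(3,9/2)$, depending on $\eta$, such that she prefers deepening an area to expanding if the area is longer than $\widehat X$, and prefers expanding if it is shorter. In an area of length $x\le6$ she chooses the midpoint. Denote the corresponding quantities by $V_x,\rho_x,k_x$. Appendix A.1 proves these facts and gives formulas.

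### 2.2 The Designer

Initially one answer is known. At $t=0$ the designer discloses, for free, the answer to a question at a distance $x>0$. Let $(V_t,\rho_t,k_t)$ describe researcher $t$'s choice when all her predecessors have succeeded. For $\delta\in[0,1)$ and $\kappa\in[0,1]$, the designer's payoff is
$$W(x)=v(x)+\sum_{t\ge1}\delta^t\rho_1\cdots\rho_{t-1}\,(\rho_tV_t-\kappa k_t).$$
The baseline is $\kappa=0$. Then $W$ is a positive affine transformation of the discounted value of knowledge, which is the objective in Proposition 6 of CS.

The designer *launches a moonshot* if some $x>3$ is strictly better than every $x\le3$.

## 3 Research Cycles

After a disclosure $x\le3$, all researchers expand knowledge. Hence $W(x)=v(x)+\delta C$, where
$$C=\frac{\rho_\infty V_\infty-\kappa k_\infty}{1-\delta\rho_\infty},$$
and the best such disclosure is $x=3$. After $x\in(\widehat X,6]$, one researcher bisects the new area and her successors return to the ladder. The gain $W(x)-W(3)$ from this one-step cycle is
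$$D(x)=\delta\big[\rho_xV_x-\kappa k_x-(1-\delta\rho_x)C\big]-\ell(x).\tag{1}$$
I use (1) to define $D$ for all $x\in[3,6]$ and $\delta\in[0,1]$.

**Proposition 1.** *For all $\eta>0$, $\delta\in[0,1)$, and $\kappa\in[0,1]$, the designer launches a moonshot if and only if*
$$\max_{x\in[\widehat X,\,6]}D(x)>0.$$

Think of the shortfall of a long area as a loan that later researchers repay by subdividing it. In each period, the designer bears interest on the loan and receives a better chance of success. An area longer than $6$ has a larger shortfall than an area of length $6$ and offers no better chance. If the cycle of length $6$ does not cover its interest, no step in a longer area does.

## 4 The Moonshot Region

**Proposition 2.** *Let $\kappa=0$. There are a number $\bar\eta\in(6,7)$ and a function $\delta^*:(0,\bar\eta)\to(0,1)$ such that the designer launches a moonshot if and only if*
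$$\eta<\bar\eta\quad\text{and}\quad\delta>\delta^*(\eta).$$
*Moreover:*

1. *$\delta^*(\eta)$ is the unique $\delta\in(0,1)$ that solves $\max_{[\widehat X,6]}D=0$, and $\bar\eta$ is the unique $\eta>0$ that solves this equation at $\delta=1$.*
2. *$\delta^*(\eta)\to1$ as $\eta\uparrow\bar\eta$.*
3. *As $\eta\downarrow0$,*
$$1-\delta^*(\eta)\sim\sqrt{K\eta},\qquad K=\frac92\cdot\frac{9-8/\sqrt3}{35-18\sqrt3}\approx5.157.$$

CS show that moonshots are useless at $\eta=0$. Proposition 2 shows that this case is isolated. With a small cost, researchers fail with probability of order $\eta$, and a moonshot reduces that probability by an amount of the same order. The reduction is small, but it protects the whole future of research, which is worth about $\frac32/(1-\delta+2\eta)$. The price is a one-period delay, of order $1-\delta$. The two balance when $1-\delta$ is of order $\sqrt\eta$. For a *fixed* $\delta<1$, moonshots do disappear as the cost vanishes.

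With a high cost, researchers rarely succeed, and an area must still be long enough to attract them. Its shortfall then outweighs all later gains. Evaluating (1) suggests $\bar\eta\approx6.05$; I prove only the stated bounds.

## 5 The Length of Moonshots

Short cycles determine whether the designer launches a moonshot. They need not be what he chooses.

**Proposition 3.** *Let $\kappa=0$, and let $\eta\to0$ with $(1-\delta)/\eta\to\gamma\in[0,\infty)$. Then*
$$\sup_xW(x)-W(3)\sim\frac{3}{2+\gamma}\log\frac1\eta .$$
*Every disclosure $x^*$ whose payoff is within $\eta$ of the supremum, and so every optimal one, satisfies*
$$x^*\sim\frac{3}{(2+\gamma)\,\eta\log(1/\eta)}.$$

A known answer at distance $X$ lowers a researcher's failure probability by a fraction of about $3/X$. Researchers approach that answer in steps of about $3$, so these small gains add up to a harmonic series. The designer lengthens the moonshot until the gain from one more step equals the loss from postponing all the others.

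## 6 Internalizing the Cost of Research

In their general objective, CS give the designer a weight $\alpha\in[0,1]$ on researchers' payoffs. His payoff in period $t$ is then the value of knowledge at the end of the period, less $\alpha$ times the sum of its value at the start and the period's research cost. A discovery with benefit $V$ in period $t$ therefore contributes $\delta^tV(1-\alpha\delta)/(1-\delta)$.

**Failures charged once.** If a failed attempt is charged only the first time, this objective is a positive affine transformation of $W$ with
$$\kappa=\frac{\alpha(1-\delta)}{1-\alpha\delta}.$$

**Proposition 4.** *Suppose failed attempts are charged once.*

1. *For every $\kappa\in[0,1]$ and $\eta>0$ there is $\delta^*(\eta,\kappa)\in(0,1]$ such that the designer launches a moonshot if and only if $\delta>\delta^*(\eta,\kappa)$.*
2. *$\delta^*(\eta,\kappa)<1$ for $\eta\le1/4$, and $\delta^*(\eta,\kappa)=1$ for $\eta\ge\bar\eta$. As $\eta\downarrow0$, $1-\delta^*(\eta,\kappa)\sim\sqrt{K\eta}$.*
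3. *Fix $\alpha<1$. If $\eta<\bar\eta$, the designer launches a moonshot for all $\delta$ close to one. If $\eta\ge\bar\eta$, he launches none for any $\delta$.*

**Failures charged forever.** One can instead charge every researcher who repeats a failed attempt. The designer then also cares about where science gets stuck.

**Proposition 5.** *Suppose every repetition is charged. There is $\eta_0>0$ such that, for all $\eta<\eta_0$ and $\alpha\in[0,1]$, the designer launches a moonshot when $\delta$ is close to one. If $\alpha=1$, this is true for every $\eta>0$.*

## 7 Final Remarks

For the designer in Proposition 6 of CS, Propositions 1 and 2 settle for all parameters whether a moonshot is optimal.

The results with internalized costs are less complete. For fixed $\kappa>0$, I have not shown that the costs with $\delta^*(\eta,\kappa)<1$ form an interval. For fixed $\alpha\in(0,1)$, Proposition 1 decides each case, but I have not shown that there is a single threshold in $\delta$. Proposition 5 gives only sufficient conditions. Throughout, the designer's own disclosure is free, as in CS's proposition.

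## Appendix A Proofs

### A.1 Preliminaries

Let $s=2/(\pi\eta)$. For $p>0$, let $z=z(p)$ solve $p=\frac2{\sqrt\pi}ze^{z^2}$, and put
$$R(p)=\operatorname{erf}z,\qquad\bar R(p)=\frac1p\int_0^pR.$$
Consider a question with benefit $V$ and variance $\sigma^2$, and write $r=V/\sigma^2$ and $p=rs$. The first-order condition $\eta c'(\rho)=r$ gives $\rho=R(p)$. By the envelope theorem, the researcher's payoff is $U=V\bar R(p)$, which increases in both $V$ and $r$. Her cost is $k=\rho V/E=U/(E-1)$, where
$$E=\frac{\rho c'(\rho)}{c(\rho)}=\frac{\sqrt\pi e^{z^2}\operatorname{erf}z}{z}=\sum_{n\ge0}\frac{2^{n+1}z^{2n}}{(2n+1)!!}.$$
Thus $E$ increases in $z$, $E\ge2+4z^2/3$, and, since $(2n+1)!!\ge3^n$, $1/E\ge1/2-z^2/3$.

Differentiation gives $R'=e^{-2z^2}/(1+2z^2)$. So $R$ is concave, and both $R(p)/p$ and $\bar R(p)/p$ decrease. The elasticity of $R$ is $\varepsilon=pR'/R=2/[E(1+2z^2)]$. Using $z^2\le\pi p^2/4$,
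$$R'\ge1-\pi p^2,\quad p-\frac{\pi p^3}3\le R\le p,\quad\frac p2-\frac{\pi p^3}{12}\le\bar R\le\frac p2,\quad\varepsilon\ge1-\frac{2\pi p^2}3.\tag{2}$$

Let $m=\sqrt\pi ze^{z^2}\operatorname{erfc}z$. Inequality 7.1.13 of Abramowitz and Stegun (1964) states that
$$\frac{2z}{z+\sqrt{z^2+2}}<m\le\frac{2z}{z+\sqrt{z^2+4/\pi}}\qquad(z>0).$$
Hence $m<1$, and $m\to1$ as $z\to\infty$. The failure probability and the odds $\Omega=R/(1-R)$ satisfy
$$1-\rho=\frac{\eta m}{r},\qquad\Omega'(p)=\frac{\pi z^2}{(1+2z^2)m^2}\ge\frac{1+\pi z^2}{1+2z^2}\ge1.\tag{3}$$

Subscripts $\infty$ and $x$ refer to the optimal expansion and to the midpoint of an area of length $x$.

**Lemma 1.** *The optimal expansion is unique and is determined by*
$$r_\infty=1-\frac{d_\infty}6=\frac1{2-1/E_\infty},\qquad\eta=\frac{r_\infty}{\sqrt\pi z_\infty e^{z_\infty^2}}.$$
*We have $r_\infty\in(\frac12,\frac23)$, $V_\infty\in(\frac43,\frac32)$, $\rho_\infty\le\frac{2s}3$, $\rho_\infty V_\infty\le\frac{8s}9$, and $U_\infty\le\frac{4s}9$. Both $\rho_\infty$ and $V_\infty$ increase in $s$, while $\rho_\infty/s$ and $\rho_\infty V_\infty/s$ decrease.*

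*Proof.* Distances above $3$ are dominated by $3$. For $d\le3$ we have $r=1-d/6$, and the first-order condition in $d$ is $1-d/3=\eta c(\rho)/\rho=r/E$. This gives the first equation. The second is the condition for $\rho$. Its right side strictly decreases in $z_\infty$, so $z_\infty$ is unique, smooth, and increasing in $s$. Hence $r_\infty$ falls and $d_\infty\in(2,3)$ rises with $s$. It follows that $r_\infty V_\infty=d_\infty(1-d_\infty/6)^2$ is below $8/9$ and falls with $s$. The remaining claims follow from (2) and the monotonicity of $R(p)/p$. ∎

For $X\ge4$, write $X=2+u+1/u$ with $u\in(0,1]$. Then
$$v(X)=1+\frac{2u}3-\frac{u^2}3,\qquad v'(X)=-\frac{2u^2}{3(1+u)}.$$
So $v$ is continuously differentiable, strictly concave on $[0,4]$, decreasing on $[3,\infty)$, and convex on $[4,\infty)$. Also $v(6)=2/\sqrt3$, $v'>-1/25$ on $[6,\infty)$, and $v'(X)=O(X^{-2})$.

**Lemma 2.**

- (a) *In an area of length $x\le6$, the midpoint is the unique optimal question.*
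- (b) *$V_x$ increases on $(0,6]$, $r_x$ increases on $(0,9/2]$, and $1\le r_x\le1.52$ on $[3,6]$.*
- (c) *Every question in an area of length $X\ge6$ has $V/\sigma^2\le r_6=2-\frac4{3\sqrt3}$.*

*Proof.* (a) The function $v$ lies below its tangent at $x/2\le3$, strictly so away from $x/2$. Hence the midpoint uniquely maximizes $V$. It remains to show that it also maximizes
$$\frac V{\sigma^2}=\frac x3-\frac{w(x)-w(x-d)}{\sigma^2}.$$
This follows from $w(x-d)\le(1-2d/x)^2w(x)=(1-4\sigma^2/x)\,w(x)$, which is an equality at the midpoint. The inequality is trivial if $x-d\le4$. Otherwise $d<x-4\le x/3$, and the weighted AM–GM inequality gives
$$\frac{w(x-d)}{w(x)}\le\Big(1-\frac dx\Big)^{1/2}\Big(1-\frac{3d}x\Big)^{3/2}\le\Big(1-\frac{5d}{2x}\Big)^2\le\Big(1-\frac{2d}{x}\Big)^2 .$$

(b) For $x\le4$, $V_x=x^2/12$ and $r_x=x/3$. On $[4,6]$, $V_x=x-x^2/12-v(x)$ increases, and $r_x=4-x/3-4v(x)/x$. The bounds follow from $2/\sqrt3\le v\le4/3$. The derivative of $r_x$ is $-1/3+4v/x^2-4v'/x$. It decreases on $[4,6]$ and equals $1/81$ at $x=9/2$.

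(c) Let $h(d,X)=r_6\sigma^2-V$, so that
$$\partial_Xh=r_6d^2/X^2-v'(X-d)+v'(X).$$
If $X-d\ge4$, this is positive by convexity. Otherwise $3\le X-d<4$ and $d/X>1/3$, so it exceeds $r_6/9-1/25>0$. It therefore suffices to consider $X=\max\{6,2d\}$. For $d\le3$, use the proof of (a). For $d>3$, note that $h(d,2d)=r_6d/2-2v(d)+v(2d)$ vanishes at $d=3$ and has derivative at least $r_6/2-2/25>0$. ∎

**Lemma 3.** *There is $\widehat X\in[32^{1/3},9/2)$ with $U_{\widehat X}=U_\infty$ such that shorter areas are strictly worse for a researcher than expanding, and longer areas are strictly better.*

*Proof.* By Lemma 2, $U_x$ is continuous and strictly increasing on $(0,9/2]$. On $[9/2,6]$ we have $V_x\ge25/16>V_\infty$ and $r_x>r_\infty$, so $U_x>U_\infty$. In an area longer than $6$, the distance $d_\infty$ has a larger benefit and a smaller variance than it has beyond the frontier. Finally, for $x\in[2,4]$,
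$$U_x=\frac{x^2}{12}\bar R\Big(\frac{xs}3\Big)\le\frac{x^3}{24}\bar R\Big(\frac{2s}3\Big),$$
whereas expanding by $2$ yields $\frac43\bar R(2s/3)$. So $U_x<U_\infty$ if $x^3<32$. ∎

### A.2 Proof of Proposition 1

If the maximum is positive, then by continuity $D(x)>0$ for some $x\in(\widehat X,6]$. This $x$ beats $3$.

Conversely, suppose $D\le0$ on $[\widehat X,6]$. Let $J(\mathcal F)$ be the designer's continuation payoff when a researcher arrives at knowledge $\mathcal F$ with no earlier failure. Put $G(\mathcal F)=\delta(J(\mathcal F)-C)$. If she chooses $(V,\rho,k)$ and success leads to $\mathcal F'$, then
$$G(\mathcal F)=\delta B+\delta\rho\,G(\mathcal F'),\qquad B=\rho V-\kappa k-(1-\delta\rho)C.\tag{4}$$
Let $\Phi(\mathcal F)\ge0$ be the sum of $\ell(X)$ over the bounded areas with $X>3$. I claim that
$$\delta B+\delta\rho\,\Phi(\mathcal F')\le\Phi(\mathcal F).\tag{5}$$

*Case 1: she expands.* Then $B=0$ and $\Phi$ is unchanged.

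*Case 2: she deepens an area $X\in[\widehat X,6]$.* Both halves have length at most $3$, so $\Phi(\mathcal F')=\Phi(\mathcal F)-\ell(X)$. Since $\delta B=D(X)+\ell(X)\le\ell(X)$, (5) holds.

*Case 3: she deepens an area $X>6$ at distance $d$.* Put $\mu=v(\min\{d,3\})\le3/2$. Because $X-d>3$,
$$V+\Phi(\mathcal F')=\mu+\Phi(\mathcal F).$$
Also $\sigma^2\ge\mu$: for $d\le3$ we have $\sigma^2\ge d(1-d/6)$, and for $d>3$ we have $\sigma^2\ge d/2$. Write $\Phi(\mathcal F)=\ell(6)+\Psi$, where $\Psi\ge0$ because $\ell(X)\ge\ell(6)$. The left side of (5) is then at most
$$\delta\big[\mu(\rho-\kappa\eta c(\rho))+\rho(\ell(6)+\delta C)-C\big]+\Psi.$$
By Lemma 2(c), $\rho\le\rho_6$ and $\eta c(\rho)/\rho=r/E\le r_6/2<1$. So I may raise $\mu$ to $3/2$. As $V_6=3/2+\ell(6)$, the bracket becomes
$$\rho V_6-\tfrac32\kappa\eta c(\rho)-(1-\delta\rho)C.$$
This increases on $[0,\rho_6]$, where $\frac32\eta c'(\rho)\le\frac32r_6=V_6$. Raising $\rho$ to $\rho_6$ bounds the left side of (5) by $D(6)+\ell(6)+\Psi\le\Phi(\mathcal F)$. This proves (5).

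By (4) and (5), $G(\mathcal F)-\Phi(\mathcal F)\le\delta\rho\,[G(\mathcal F')-\Phi(\mathcal F')]$. Since $G$ is bounded, $\Phi\geq 0$, and $\delta<1$, iteration gives $G\le\Phi$. For the knowledge $\mathcal F$ created by a disclosure $x>3$, therefore, $W(x)-W(3)=G(\mathcal F)-\ell(x)\le0$. ∎

### A.3 Proof of Proposition 2

**The threshold in $\delta$.** For any $\kappa$ and $x\in[\widehat X,6]$,
$$\frac{D(x)}\delta=(\rho_xV_x-\kappa k_x)-(\rho_\infty V_\infty-\kappa k_\infty)+\delta(\rho_x-\rho_\infty)C-\frac{\ell(x)}\delta.\tag{6}$$
Here $\rho_x>\rho_\infty$, $C$ is positive and increasing in $\delta$, and $\ell(x)\ge\ell(32^{1/3})>0.005$. So the maximum of (6) over $x$ is continuous and strictly increasing in $\delta\in(0,1]$, and it tends to $-\infty$ as $\delta\to0$. By Proposition 1, the designer launches a moonshot exactly when $\delta$ exceeds a threshold. The threshold is below one if and only if the maximum is positive at $\delta=1$.

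**The threshold in $\eta$.** In Steps 1–6, $\kappa=0$ and $\delta=1$. Write $D$ as
$$H(x,s)=\rho_xV_x-(1-\rho_x)C-\ell(x),\qquad C=V_\infty\Omega_\infty,$$
and let $H^*(s)=\max_{[\widehat X,6]}H(\cdot,s)$.

*Step 1: $H^*>0$ for $s\ge0.41$.* By $V_6-\ell(6)=3/2>V_\infty$ and (3),
$$\frac{H(6,s)}{1-\rho_6}=\tfrac32\Omega_6-V_\infty\Omega_\infty-\ell(6)\ge\tfrac32\Big(r_6-\tfrac23\Big)s-\ell(6).$$
The right side equals $(2-2/\sqrt3)s-(3/2-2/\sqrt3)$, which is positive for $s\ge0.41$.

*Step 2: $H^*>0$ for $s\in[0.127,0.41]$.* Take $x=7/2$, so that $p=7s/6<0.48$, $V_x=49/48$, and $\ell(x)=1/24$. By (2),
$$U_x\ge\frac{343}{288}\cdot\frac s2\Big(1-\frac{\pi p^2}6\Big)>\frac{4s}9,$$
so $x>\widehat X$. Next, $H>0$ if and only if $\rho_x>(\ell(x)+C)/(V_x+C)$. Lemma 1 gives $C\le\frac{8s/9}{1-2s/3}$, so this ratio is at most $(6+124s)/(147+30s)$. By (2), it suffices that
$$-6+47.5s+35s^2-1.663\,s^3(147+30s)>0.$$
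This polynomial is concave on the interval. It exceeds $0.08$ at $s=0.127$ and exceeds $1$ at $s=0.41$.

*Step 3: for $x\in[3,6]$ and $s\le0.127$, $H\ge0$ implies $\partial_sH>0$.* By Lemma 1, the elasticities of $\rho_\infty$ and $\rho_\infty V_\infty$ in $s$ are at most one. Hence $s\,\partial_sC\le C/(1-\rho_\infty)$. Since $s\,\partial_s\rho_x=\varepsilon\rho_x$, where $\varepsilon$ is evaluated at $p=r_xs$,
$$s\,\partial_sH\ge\varepsilon\,(H+\ell(x))+C\Big[\varepsilon-\frac{1-\rho_x}{1-\rho_\infty}\Big].$$
With $r=r_x$, (2) gives
$$\rho_x-\rho_\infty-\frac{2\pi p^2}3\ge s\Big(r-\frac23-0.27r^2-0.017r^3\Big).$$
The last factor is concave in $r$ and positive at $r=1$ and $r=1.52$. Therefore
$$\frac{1-\rho_x}{1-\rho_\infty}\le1-(\rho_x-\rho_\infty)<1-\frac{2\pi p^2}3\le\varepsilon,\tag{7}$$
and the claim follows.

*Step 4: $H(x,s)<0$ for all $x\in[3,6]$ and $s\le0.091$.* By Step 3, it suffices to consider $s=0.091$. There $z_\infty^2\le\pi(2s/3)^2/4<0.0029$, so
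$$r_\infty\ge\frac{1}{3/2+z_\infty^2/3}>0.666.$$
Then $\rho_\infty>0.0603$ by (2), and $C>0.0855$. Also $H\le pV_x-(1-p)C-\ell(x)$.

For $x=3+h$ with $h\in[0,1]$, we have $pV_x=sx^3/36\le s(\frac34+\frac34h+\frac5{18}h^2)$ and $\ell(x)=h^2/6$. Thus
$$H\le-0.0094+0.0709h-0.141h^2<0,$$
because the discriminant is negative.

For $x\in[4,6]$, we have $V_x-\ell(x)\le3/2$, $\ell(x)\ge1/6$, and $p<0.139$. Thus $H\le\frac32p-(1-p)(C+\frac16)<0$.

*Step 5: a unique crossing.* Let $s\in[0.091,0.127]$ and $x\in[3,3.2]$, so that $p<0.136$. By (2),
$$U_{3.2}\ge\frac{3.2^3}{36}\cdot\frac s2\cdot0.99>\frac{4s}9,$$
so $\widehat X<3.2$. Also $\rho_x\ge0.98p$, $R'(p)\ge0.94$, and $C>0.0855$. Hence
$$\partial_xH=\frac{\rho_xx}6+\frac s3R'(p)(V_x+C)-\frac{x-3}3\ge0.75s-\frac1{15}>0.$$
On this range of $s$, therefore, $H^*(s)$ is the maximum of $H$ over the fixed interval $[3.2,6]$. It is continuous, negative at $0.091$, and positive at $0.127$. By Step 3 it has exactly one zero $\bar s$.

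Together with Steps 1, 2, and 4, this shows that $H^*<0$ on $(0,\bar s)$ and $H^*>0$ on $(\bar s,\infty)$. Put $\bar\eta=2/(\pi\bar s)$. Then $\bar\eta<7$, since $\bar s>0.091$.

*Step 6: $\bar\eta>6$.* Let $\eta=6$. At $z=0.0624$, the expression for $\eta$ in Lemma 1 is below $6$, so $z_\infty<0.0624$. This gives $\rho_\infty<0.07032$, $V_\infty<1.3345$, and $C<0.10095$. At $x=3.3$ we have $V_x=0.9075$, $\ell(x)=0.015$, and, by (2), $\rho_x>0.11504$. Hence
$$H>0.11504\cdot1.00845-0.11595>0.$$

This proves the characterization and item 1.

**Item 2.** By (6), $D(x)/\delta\le H(x,s)-\ell(x)(1/\delta-1)$. Hence $0.005\,(1/\delta^*-1)\le H^*(s)$, and the right side tends to zero as $s\downarrow\bar s$.

**Item 3.** Let $\eta\to0$ and $L=\log(1/\eta)$. Then $z_\infty^2=O(L)$ and $3-d_\infty=3\eta z_\infty^2/\rho_\infty=O(\eta L)$. So $r_\infty\to1/2$ and $3/2-V_\infty=o(\eta)$. By (3), uniformly on $[3,6]$,
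$$1-\rho_\infty\sim2\eta,\qquad\rho_x-\rho_\infty=\eta\,(2-1/r_x+o(1)).$$
Put $\delta=1-b\sqrt\eta$ for a fixed $b>0$, so that $C\sim3/(2b\sqrt\eta)$. Substituting $V_x=3/2+\ell(x)-2\ell(x/2)$ into (6) gives, uniformly,
$$D(x)=-2\delta\rho_\infty\,\ell(x/2)+\sqrt\eta\,\Big[\frac3{2b}\Big(2-\frac1{r_x}\Big)-b\,\ell(x)+o(1)\Big].\tag{8}$$
The first term vanishes at $x=6$. It is negative and bounded away from zero outside any neighborhood of $6$. So, for small $\eta$, the maximum of $D$ is positive if $b^2<K$ and negative if $b^2>K$, where
$$K=\frac{3\,(2-1/r_6)}{2\,\ell(6)}.$$
This equals the stated constant. ∎

### A.4 Proof of Proposition 3

Let $L=\log(1/\eta)$, $\omega=1-\delta\rho_\infty\sim(2+\gamma)\eta$, and $\theta=3/(2+\gamma)$. Then $\eta C\to\theta/2$. Write $G(x)=W(x)-W(3)+\ell(x)$ for the function in (4) after a disclosure $x$. The term $B$ in (4) equals
$$B=\rho_\infty(V-V_\infty)+(\rho-\rho_\infty)(V+\delta C).\tag{9}$$

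*Step 1: for each $M$, $\sup_{x\le M}|G(x)|$ stays bounded as $\eta\to0$.* Every question chosen has $V\ge U_\infty>1$. The total value of the disclosed interval cannot exceed its length, so there are at most $M$ deepening steps. Each has $r\ge4/M$, and so $1-\rho\le\eta M/4$ by (3). Hence its $B$ is bounded. Expanding steps have $B=0$.

*Step 2: long areas.* Consider the optimal question in an area of length $X$. In this step, $o(1)$ refers to $\eta\to0$ and $X\to\infty$ jointly.

Its benefit is at least $U_\infty\to3/2$, while $v(X-d)-v(X)\to0$. So $d\to3$ and $r\to1/2$. With $\lambda(r)=\eta z(rs)^2/R(rs)$, the first-order condition in $d$ is
$$1-\frac d3-v'(X-d)=\lambda(r)\Big(1-\frac{2d}X\Big),\qquad r=\frac{1-d/6+O(X^{-2})}{1-d/X}.\tag{10}$$
Near $r=1/2$ we have $\lambda=O(\eta L)$ and $\lambda'=O(\eta)$, because $\mathrm d(z^2)/\mathrm dp\le1/p$ and
$$sR'(rs)=\frac{\eta}{r^2}\cdot\frac{2z^2}{1+2z^2}\sim4\eta.\tag{11}$$
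Near $d=3$, the difference between the two sides of the first equation in (10) has derivative $-1/3+o(1)$ in $d$. So the optimum $d(X)$ is unique and continuous in $X$.

Subtracting $1-d_\infty/3=\lambda(r_\infty)$ and $r_\infty=1-d_\infty/6$ from (10) gives
$$d-d_\infty=O\Big(\eta|r-r_\infty|+\frac{\eta L}X+\frac1{X^2}\Big),\qquad r-r_\infty=\frac{d_\infty-d}6+\frac{3/2+o(1)}X.$$
Hence $d-d_\infty$ and $V-V_\infty$ are $o(1/X)$, and $r-r_\infty\sim3/(2X)$. By (11), $\rho-\rho_\infty\sim6\eta/X$. Writing $B(X)$ and $\rho(X)$ for the values at this question, (9) yields
$$\delta B(X)\sim\frac{3\theta}X,\qquad1-\delta\rho(X)\sim\omega.\tag{12}$$
The new area of length $d(X)<4$ is never deepened, because $U_4\le4/3<U_\infty$. Therefore
$$G(X)=\delta B(X)+\delta\rho(X)\,G(X-d(X)).\tag{13}$$

*Step 3: the value.* Fix a small $\tau>0$. Choose $M\geq 6$ so that, for $X\ge M$ and small $\eta$, we have $|d(X)-3|\le\tau$ and both relative errors in (12) are at most $\tau$.

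Starting from $X_0=x\ge M$, put $X_{i+1}=X_i-d(X_i)$, and let $n$ be the first index with $X_n<M$. For $i<n$,
$$(3-\tau)(n-i)\le X_i\le M+(3+\tau)(n-i).$$
By (13) and Step 1,
$$G(x)=\sum_{i<n}P_i\,\delta B(X_i)+O(1),\qquad P_i=\prod_{j<i}\delta\rho(X_j).$$

For an upper bound, split $\sum_iP_i/(n-i)$ into two parts. The terms with $n-i\le1/\eta$ sum to at most $L+1$. The others sum to at most $\eta\sum_iP_i\le\eta/((1-\tau)\omega)=O(1)$. So $G(x)\le(1+O(\tau))\theta L+O(1)$, uniformly in $x$.

For a lower bound, take $x=1/(\eta L)$. Then $P_i\ge1-O(1/L)$ for all $i<n$, and $\log n\sim L$. So $G(x)\ge(1-O(\tau))\theta L$ for small $\eta$.

Since $\ell$ is bounded and $\tau$ is arbitrary, $\sup W-W(3)\sim\theta L$.

*Step 4: the length.* Let $x$ be within $\eta$ of the supremum. Then $G(x)\sim\theta L$, and $x\to\infty$ by Step 1.

Compare $x$ with $x^-=x-d(x)$. By (13), $G(x^-)\sim\theta L$. Since $\ell(x)\ge\ell(x^-)$,
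$$-\eta\le G(x)-G(x^-)=(1+o(1))\frac{3\theta}x-(1+o(1))\,\omega\theta L.$$

By continuity of $d(\cdot)$, there is $x^+\in(x,x+4)$ with $x^+-d(x^+)=x$. Since $\ell(x^+)-\ell(x)=O(x^{-2})$,
$$\eta+O(x^{-2})\ge G(x^+)-G(x)=(1+o(1))\frac{3\theta}x-(1+o(1))\,\omega\theta L.$$

As $\eta=o(\omega L)$, the two inequalities give $x\sim3/(\omega L)$. ∎

### A.5 Proof of Proposition 4

Item 1 was shown after (6). Let $H_\kappa$ denote $D$ at $\delta=1$, and put $\varphi=(\rho_x-\rho_\infty)/(1-\rho_\infty)$.

*Small costs.* Let $\eta\le1/4$ and $x=6$. Then $p\ge8r_6/\pi>2e/\sqrt\pi$, so $z\ge1$. This gives $m>0.73$, $E>4$, and $\bar R(p)=\rho_6(1-1/E)>0.63$. By (3),
$$\varphi=(1-\rho_6)(\Omega_6-\Omega_\infty)\ge(1-\rho_6)\,p\Big(1-\frac2{3r_6}\Big)=\frac{2m}\pi\Big(1-\frac2{3r_6}\Big)>0.21.$$
The function $Q=(1-\kappa)R+\kappa\bar R$ is increasing and at least $\bar R$, and $\rho V-\kappa k=VQ(rs)$ for every question. Hence
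$$H_\kappa=V_6Q(p)-(1-\varphi)V_\infty Q(p_\infty)-\ell(6)\ge Q(p)\Big(\ell(6)+\frac32\varphi\Big)-\ell(6)>0.$$

*Large costs.* Let $\eta\ge\bar\eta$, so that $s<0.127$, and let $x\in[\widehat X,6]$. Since $U_x\ge U_\infty$ and $E_\infty\ge2$,
$$\frac{k_x}{k_\infty}\ge\frac1{E_x-1}\ge1-\frac43z_x^2\ge1-\frac{\pi p^2}3>1-\varphi,$$
where the last step uses (7). Therefore
$$H_\kappa=H_0-\kappa\,[k_x-(1-\varphi)k_\infty]\le H_0\le0.$$

*The limit.* As $\eta\to0$, both $k_x$ and $k_\infty$ are $O(\eta L)=o(\sqrt\eta)$. So (8) holds for every $\kappa$. This completes item 2.

For item 3, fix $\alpha<1$. Then $\kappa\to0$ as $\delta\to1$, so $D(x)\to H_0(x)$. If $\eta<\bar\eta$, this limit is positive for some $x\in[\widehat X,6]$, and Proposition 1 applies. If $\eta\ge\bar\eta$, item 2 rules out a moonshot for all $\kappa$ and $\delta$. ∎

### A.6 Proof of Proposition 5

After a disclosure $x\le3$, the cost is $k_\infty$ in every period $t\geq 1$. So $x=3$ remains the best such disclosure. After $x\in(\widehat X,6]$, the cost is $k_x$ in period $1$. It then stays at $k_x$ forever with probability $1-\rho_x$, and otherwise it is $k_\infty$ forever.

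Let $D_0$ denote (1) at $\kappa=0$. Up to the positive factor $(1-\alpha\delta)/(1-\delta)$, the gain from $x$ over $3$ is
$$D_0(x)+\frac{\alpha\delta(1-\delta\rho_x)}{1-\alpha\delta}\,(k_\infty-k_x).$$

As $\eta\to0$, $k_6/k_\infty=\frac32z_6^2/(d_\infty z_\infty^2)\to1/2$. For small $\eta$, the second term is thus nonnegative at $x=6$. The first is positive for $\delta$ close to one, by Step 1 of A.3.

Now let $\alpha=1$ and let $\eta>0$ be arbitrary. At $x=\widehat X$ we have $U_x=U_\infty$ and $E_x>E_\infty$, so $k_x<k_\infty$. The same inequality holds for $x$ slightly above $\widehat X$. For such an $x$, the second term tends to infinity as $\delta\to1$, while $D_0(x)$ stays bounded. ∎
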